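\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\Large\bf Negative moments of GOE characteristic polynomials\\[2pt]
from a positive Gaussian integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Fyodorov--Keating formula for the negative
integer moments of the regularized characteristic polynomial of a large GOE
matrix. It covers all orders, the whole bulk and complex values of the scaled
regularization, and it includes the constants. At finite matrix size the
moment is an explicit integral of a positive function, whose limit follows by
dominated convergence. We also reduce the limiting multiple integral to a
single confluent hypergeometric function, from which the logarithmically
corrected Berry--Keating divergence can be read off.
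\end{abstract}

\section{Introduction}

Consider a real symmetric $N\times N$ matrix $H$ drawn from the Gaussian
Orthogonal Ensemble (GOE), with density proportional to
$\exp(-\frac{N}{2J^2}\Tr H^2)$, and its characteristic polynomial
$Z_N(\mu)=\det(\mu-H)$. Angular brackets denote the ensemble average. Powers of
determinants are always products of principal powers of the eigenvalues. In
the bulk $|\mu|<J\sqrt2$ the limiting density of eigenvalues is
$\rho=\sqrt{2J^2-\mu^2}/(\pi J^2)$. We fix such a $\mu$ and an integer
$n\ge1$, and study
\begin{equation}\label{K}
{\cal K}_{N,n}=
\frac{\langle Z_N(\mu+i\eta)^{-n/2}\,Z_N(\mu-i\eta)^{-n/2}\rangle}
{\langle Z_N(\mu+i\eta)^{-n/2}\rangle\,\langle Z_N(\mu-i\eta)^{-n/2}\rangle},
\qquad \eta=\frac{\epsilon}{N\pi\rho},\quad \re\epsilon>0 .
\end{equation}
For real $\epsilon$ the numerator is the negative moment
$\langle|Z_N(\mu+i\eta)|^{-n}\rangle$. An imaginary part of $\epsilon$
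separates the real parts of the two spectral parameters.

Berry and Keating \cite{BK} argued that negative moments are governed, as
$\epsilon\to0$, by clusters of nearly degenerate eigenvalues. For the $n$th
GOE moment they predicted the power $\epsilon^{-n(n-1)/2}$, possibly with a
logarithmic correction. Fyodorov and Keating \cite{FK} (referred to below as
FK) confirmed this by finding the large-$N$ form of (\ref{K}). Put
$\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$ and
\begin{equation}\label{F}
F_n(\epsilon)=e^{n\epsilon}\int_{(1,\infty)^n}|\Delta(\lambda)|
\prod_{j=1}^n\frac{e^{-\epsilon\lambda_j}\,d\lambda_j}{\sqrt{\lambda_j^2-1}},
\qquad
b_n=\frac{n!}{(2\pi)^{n/2}}\prod_{j=1}^n\Gamma(j/2)^2 .
\end{equation}
Their result is
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{{\cal K}_{N,n}}{(\pi\rho J)^{n^2}(N/2)^{n^2/2}}
=\frac{F_n(\epsilon)}{b_n},
\end{equation}
together with the asymptotics, for real $\epsilon$,
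\begin{equation}\label{asy}
F_n(\epsilon)\sim \frac{b_n}{\epsilon^{n^2/2}}\quad(\epsilon\to\infty),
\qquad
F_n(\epsilon)\sim\frac{2^{n/2}b_n}{\Gamma(n/2)}\,
\frac{\log(1/\epsilon)}{\epsilon^{n(n-1)/2}}\quad(\epsilon\to0).
\end{equation}
(The last constant is the one in FK, rewritten using
$\Gamma(1+x)=x\Gamma(x)$.)

The derivation in FK extends Fyodorov's method for the unitary ensemble
\cite{F}. It introduces a $2n\times2n$ Gram matrix, block-diagonalizes it by
elements of $O(n,n)$, and computes the resulting measure. It then applies the
saddle-point method to an oscillatory integrand which contains integrals over
two orthogonal groups and over $n$ non-compact variables. The same method was
later applied to other half-integer powers in \cite{FN}. Forrester and Keating
\cite{ForK} obtained the Berry--Keating exponents for the circular
$\beta$-ensembles at fixed $N$, using hypergeometric functions built from Jack
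polynomials. For the Gaussian ensembles there are also Pfaffian formulas for
integer powers of the determinant \cite{BS}, and a description of the
characteristic polynomial in the bulk as a random function \cite{LP}. None of
these results is used here.

Our first aim is to prove (\ref{main}), locally uniformly in $\re\epsilon>0$,
by elementary means. The idea is to keep the two determinants in the numerator
together. For real $\eta$ their product is $\det((H-\mu)^2+\eta^2)$, and its
inverse powers are real Gaussian integrals whose exponent is quadratic in $H$.
The ensemble average then factorizes over the entries of $H$. The numerator
thus needs no group integral, no contour deformation and no saddle point. Our
second aim is to show that
\begin{equation}\label{closed}
F_n(\epsilon)=\frac{2^{n/2}b_n}{\Gamma(n/2)}\,\epsilon^{-n(n-1)/2}
\int_0^\infty\frac{t^{n/2-1}e^{-2\epsilon t}}{(1+t)^{n/2}}\,dt
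=\frac{2^{n/2}b_n}{\epsilon^{n(n-1)/2}}\;U\Big(\frac n2,1,2\epsilon\Big),
\end{equation}
where $U$ is Tricomi's function. This makes (\ref{asy}) immediate, without
Selberg integrals. FK found a closed form only for $n=1$, and we have not seen
(\ref{closed}) elsewhere. As in FK, only integer $n$ is considered.

Several ingredients are borrowed. A real Gaussian integral for a regularized
inverse determinant is used for non-Hermitian matrices in, for example,
\cite[Section 4]{O}. The duality (\ref{dual}), which we apply to the
denominator and reprove in a few lines, is a case of
\cite[Proposition 2]{D}. The Cayley transform in the Appendix is the classical
map between the half-space and ball models of $O(n,n)/(O(n)\times O(n))$,
although no group theory is needed to use it. That some of the half-space
coordinates are Gaussian is familiar from hyperbolic sigma models \cite{SZ}.

Section~\ref{s2} gives exact formulas for the averages in (\ref{K}).
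Section~\ref{s3} takes their limits and proves (\ref{main})--(\ref{closed}).
The one non-standard change of variables is carried out in the Appendix.

\section{Gaussian averages}\label{s2}

Rescaling $H,\mu,\eta$ and $J$ by a common factor changes none of
${\cal K}_{N,n}$, $\epsilon$ and $\rho J$, so we take $J=\sqrt2$. The entries
of $H$ then have variance $1/N$ off the diagonal and $2/N$ on it. We write
\[
\mu=2\sin\theta,\quad |\theta|<\tfrac\pi2,\qquad c=\pi\rho=\cos\theta,
\qquad \eta=\frac{\epsilon}{Nc},\qquad d_\pm=\frac{n(n\pm1)}2 .
\]
The normalizing factor in (\ref{main}) becomes $(Nc^2)^{n^2/2}$. Constant
phases cancel in (\ref{K}), and $-H$ has the same law as $H$. Hence
\begin{equation}\label{ratio}
{\cal K}_{N,n}=\frac{M(\mu,\eta)}{D(\eta-i\mu)\,D(\eta+i\mu)},\qquad
D(p)=\langle\det(p+iH)^{-n/2}\rangle ,
\end{equation}
where $M(\mu,\eta)=\langle\det(\eta+i(H-\mu))^{-n/2}
\det(\eta-i(H-\mu))^{-n/2}\rangle$.

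Besides Gaussian integrals, we use three textbook changes of variables
\cite[Theorems 2.1.8, 2.1.14, 2.1.15, 3.2.17]{M}. In them $Q$ is a positive
definite $n\times n$ matrix, $dQ=\prod_{i\le j}dQ_{ij}$, and
$\Gamma_n(a)=\pi^{d_-/2}\prod_{j=0}^{n-1}\Gamma(a-j/2)$. First, the measure
$\det Q^{-(n+1)/2}dQ$ is invariant under inversion and scaling. Second, for
$N\ge n$ and $\phi\ge0$, Wishart's formula states that
\begin{equation}\label{wishart}
\int_{\mathbb R^{N\times n}}\phi\Big(\frac{X^TX}N\Big)\frac{dX}{(2\pi)^{Nn/2}}
=\sigma_N\int_{Q>0}\phi(Q)\det Q^{(N-n-1)/2}dQ,\qquad
\sigma_N=\frac{(N/2)^{Nn/2}}{\Gamma_n(N/2)} .
\end{equation}
Third, if $\phi\ge0$ is a symmetric function of the eigenvalues
$s_1,\dots,s_n$ of $Y^TY$, then
\begin{equation}\label{svd}
\int_{\mathbb R^{n\times n}}\phi\,dY
=\kappa_n\int_{(0,\infty)^n}\phi(s)|\Delta(s)|\prod_j\frac{ds_j}{\sqrt{s_j}},
\qquad \kappa_n=\frac{\pi^{n^2/2}}{2^{n/2}b_n}.
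\end{equation}

We begin with the denominator. Let $\re p>0$, and let $S$ be a real symmetric
$n\times n$ matrix with density proportional to $\exp(-\frac N4\Tr S^2)$. For
any real $N\times n$ matrix $X$,
\[
\langle e^{-\frac i2\Tr HXX^T}\rangle=e^{-\frac1{4N}\Tr(XX^T)^2}
=e^{-\frac1{4N}\Tr(X^TX)^2}=\langle e^{-\frac i2\Tr SX^TX}\rangle_S .
\]
Multiply by $(2\pi)^{-Nn/2}e^{-\frac p2\Tr X^TX}$ and integrate over $X$, by
columns on the left and by rows on the right. This gives
\begin{equation}\label{dual}
D(p)=\langle\det(p+iS)^{-N/2}\rangle_S .
\end{equation}

For the numerator let $\eta>0$, and write $\|X\|^2=\Tr X^TX$. Then
\[
M(\mu,\eta)=\big\langle\det((H-\mu)^2+\eta^2)^{-n/2}\big\rangle
=\int_{\mathbb R^{N\times n}} e^{-\frac12\eta^2\|X\|^2}
\big\langle e^{-\frac12\|(H-\mu)X\|^2}\big\rangle\frac{dX}{(2\pi)^{Nn/2}} .
\]
By orthogonal invariance, the inner average depends only on the eigenvalues
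$x_1,\dots,x_n$ of $Q=X^TX/N$. We may therefore compute it for
$X_{ij}=\sqrt{Nx_j}\,\delta_{ij}$, when
\[
\|(H-\mu)X\|^2=N\sum_{j\le n}x_j(H_{jj}-\mu)^2
+N\sum_{i<j\le n}(x_i+x_j)H_{ij}^2+N\sum_{j\le n<i}x_jH_{ij}^2 .
\]
The terms are independent. A centred Gaussian $g$ of variance $\tau$ satisfies
$\langle e^{-a(g-m)^2/2}\rangle=(1+a\tau)^{-1/2}e^{-am^2/(2+2a\tau)}$.
Applying this to each entry, and then using (\ref{wishart}), we obtain the
formula on which the proof rests:
\begin{equation}\label{exact}
M(\mu,\eta)=\sigma_N\int_{Q>0}dQ\,
\prod_{j=1}^n\frac{x_j^{(N-n-1)/2}
\exp\big(-\frac{N\eta^2x_j}2-\frac{N\mu^2x_j}{2+4x_j}\big)}
{(1+x_j)^{(N-n)/2}(1+2x_j)^{1/2}}
\prod_{i<j}(1+x_i+x_j)^{-1/2}.
\end{equation}

\section{GOE negative moments}\label{s3}

We now let $N\to\infty$. In each use of dominated convergence the parameters
may vary with $N$, provided they converge. The limits are therefore locally
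uniform.

\medskip\noindent{\it The denominator.}
Let $p=\eta-i\mu$, with $\re\epsilon>0$. Define $q$ near $e^{i\theta}$ by
$p=1/q-q$. This is possible because the right side equals $-i\mu$ at
$q=e^{i\theta}$ and has non-zero derivative there. Thus
$q=e^{i\theta}+O(1/N)$, and $\re q>0$ for large $N$.

We make two substitutions in the integral (\ref{dual}). The shift
$S\to S-ia$ produces a function of $a$ which is holomorphic for $\re(p+a)>0$
and constant for imaginary $a$, hence constant. Taking $a=q$ gives
\[
D(p)=(qe^{q^2/2})^{Nn/2}
\big\langle e^{\frac i2Nq\Tr S}\det(1+iqS)^{-N/2}\big\rangle_S .
\]
Similarly the dilation $S\to wS/\sqrt N$, with its Jacobian, leaves the
integral unchanged for $w>0$. It therefore does so throughout the sector
$|\arg w|<\pi/4$, $\re(qw)>0$, where the integral is holomorphic in $w$. We
choose $w=e^{-i\theta/3}$ and put $u=qw$. Using
$\log(1+z)-z=-z^2\int_0^1t\,dt/(1+tz)$, we find
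\begin{equation}\label{D}
\frac{D(p)}{(qe^{q^2/2})^{Nn/2}}=\gamma\,w^{d_+}\int dS\,
\exp\Big\{-\frac12\sum_{j=1}^ns_j^2\int_0^1
\Big[w^2+\frac{u^2}{1+iuts_j/\sqrt N}\Big]t\,dt\Big\},
\end{equation}
where the $s_j$ are the eigenvalues of $S$ and
$1/\gamma=\int e^{-\Tr S^2/4}dS$.

For real $y$, the point $1/(u^{-1}+iy)$ lies on the circle whose centre and
radius both equal $R=1/(2\re u^{-1})$. So the real part of the square bracket
is at least $\re w^2+R(\re u-|u|)$. Since $u\to e^{2i\theta/3}$, this bound
tends to
\[
h+\frac{h-1}{2h}=\frac{(2h-1)(h+1)}{2h}>0,\qquad
h=\cos\frac{2\theta}3>\frac12 .
\]
The integrand in (\ref{D}) is thus dominated by a fixed Gaussian. The bracket
tends pointwise to $w^2(1+e^{2i\theta})=2ce^{i\theta/3}$, so (\ref{D}) tends
to $(2c)^{-d_+/2}e^{-i\theta d_+/2}$. Finally,
$\frac{d}{dp}(\log q+q^2/2)=-q$, whence
\[
\log q+\tfrac12q^2=i\theta+\tfrac12e^{2i\theta}-\eta e^{i\theta}+O(N^{-2}).
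\]
Multiplying the results for $\theta$ and $-\theta$, and using
$\cos2\theta=1-\mu^2/2$, we get
\begin{equation}\label{den}
D(\eta-i\mu)\,D(\eta+i\mu)\sim(2c)^{-d_+}e^{Nn(2-\mu^2)/4-n\epsilon}.
\end{equation}

\medskip\noindent{\it The numerator.}
Suppose first that $\epsilon>0$. In (\ref{exact}) substitute $Q=LA^{-1}$ with
$L=Nc^2/\epsilon$, and let $a_j=L/x_j$ be the eigenvalues of $A$. The result
is
\begin{equation}\label{scaled}
M=\sigma_NL^{d_-/2}e^{-Nn\mu^2/4}\int_{A>0}\frac{dA}{\det A^{n}}
\prod_{j}g_N\Big(\frac{a_j}L\Big)e^{-\epsilon/(2a_j)}
\prod_{i<j}\Big(\frac1L+\frac1{a_i}+\frac1{a_j}\Big)^{-1/2},
\end{equation}
where
\[
g_N(y)=(1+y)^{-(N-n)/2}(2+y)^{-1/2}\exp\frac{N\mu^2y}{4(2+y)} .
\]
Because $1-\mu^2/4=c^2$, we have $g_N(a/L)\to2^{-1/2}e^{-\epsilon a/2}$.

To dominate the integrand, put $k=n^2+1$ and $m=Nc^2/4$, and take $N$ so large
that $m\ge k$. The inequality $2y/(2+y)\le\log(1+y)$ gives
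$g_N(y)\le(1+y)^{-(Nc^2-n)/2}\le(1+y)^{-m}$. Since $(1+x/m)^m$ increases with
$m$ for $x>0$,
\[
\prod_jg_N(a_j/L)\le\prod_j\Big(1+\frac{\epsilon a_j}{4k}\Big)^{-k}
\le\Big(1+\frac{\epsilon\Tr A}{4k}\Big)^{-k}.
\]
The factor $\prod_ja_j^{-n}e^{-\epsilon/(2a_j)}$ is bounded, and the last
product in (\ref{scaled}) is at most $(\Tr A)^{d_-/2}$. As $k>d_++d_-/2$, the
resulting bound is integrable over $A>0$. The integral in (\ref{scaled})
therefore tends to $2^{-n/2}I(\epsilon)$, where
\begin{equation}\label{I}
I(\epsilon)=\int_{A>0}\frac{dA}{\det A^{n}}\,
e^{-\frac\epsilon2\Tr(A+A^{-1})}
\prod_{i<j}\Big(\frac1{a_i}+\frac1{a_j}\Big)^{-1/2}.
\end{equation}
The change of variables in the Appendix shows that
\begin{equation}\label{IF}
I(\epsilon)=2^{(n-d_-)/2}\pi^{d_+/2}\epsilon^{d_-/2}
e^{-n\epsilon}F_n(\epsilon)/b_n ,
\end{equation}
and Stirling's formula gives
$\sigma_N\sim2^{-n/2}(N/2\pi)^{d_+/2}e^{Nn/2}$. Together these yield
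\begin{equation}\label{num}
N^{-n^2/2}e^{-Nn(2-\mu^2)/4}M(\mu,\eta)\longrightarrow
2^{-d_+}c^{d_-}e^{-n\epsilon}F_n(\epsilon)/b_n ,
\end{equation}
locally uniformly in $|\mu|<2$ and $\epsilon>0$.

Now fix $\mu$. Both sides of (\ref{num}) are holomorphic in $\re\epsilon>0$.
Writing $\eta=\delta+i\xi$, the Cauchy--Schwarz inequality gives
\[
|M(\mu,\eta)|^2\le M(\mu-\xi,\delta)\,M(\mu+\xi,\delta).
\]
For $\epsilon$ in a compact set we have $N(\mu\pm\xi)^2=N\mu^2+O(1)$. The real
case of (\ref{num}) then shows that its left side is locally bounded,
uniformly for large $N$. By Vitali's theorem, (\ref{num}) holds locally
uniformly in $\re\epsilon>0$. Dividing (\ref{num}) by (\ref{den}), and using
$d_++d_-=n^2$, proves (\ref{main}).

\medskip\noindent{\it The closed form and the two limits.}
For $\epsilon>0$, put $\lambda_j=1+s_j/(2\epsilon)$ in (\ref{F}) and compare
with (\ref{svd}). This gives
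\[
F_n(\epsilon)=b_n\,\epsilon^{-n^2/2}\;
\mathbb E\det\Big(1+\frac{G^TG}{4\epsilon}\Big)^{-1/2},
\]
where $G$ is an $n\times n$ matrix of independent standard Gaussians. Let $v$
be an independent standard Gaussian vector in $\mathbb R^n$. Given $v$, the
components of $Gv$ are independent centred Gaussians of variance $|v|^2$.
Averaging $e^{-|Gv|^2/(8\epsilon)}$ in the two possible orders, we obtain
\begin{equation}\label{chi}
\mathbb E\det\Big(1+\frac{G^TG}{4\epsilon}\Big)^{-1/2}
=\mathbb E\Big(1+\frac{|v|^2}{4\epsilon}\Big)^{-n/2}.
\end{equation}
The variable $t=|v|^2/(4\epsilon)$ has density
$(2\epsilon)^{n/2}t^{n/2-1}e^{-2\epsilon t}/\Gamma(n/2)$. This proves
(\ref{closed}), which extends to $\re\epsilon>0$ by analyticity.

As $\epsilon\to\infty$, the right side of (\ref{chi}) tends to $1$. This is
the first half of (\ref{asy}). For $\epsilon\to0$, note that
$t^{n/2-1}(1+t)^{-n/2}-(1+t)^{-1}$ is absolutely integrable on $(0,\infty)$.
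The integral in (\ref{closed}) is therefore
\[
\int_0^\infty\frac{e^{-2\epsilon t}}{1+t}\,dt+O(1)=\log\frac1\epsilon+O(1),
\]
which is the second half. By (\ref{num}), the scaled moment
$\langle|Z_N(\mu+i\eta)|^{-n}\rangle$ itself diverges like
$\epsilon^{-n(n-1)/2}\log(1/\epsilon)$. This is the Berry--Keating power law
with the logarithm found in FK.

\section*{Appendix -- The Cayley transform and its Jacobian}

Here we prove (\ref{IF}). Let $W$ be a real antisymmetric $n\times n$ matrix,
and $dW=\prod_{i<j}dW_{ij}$. In an eigenbasis of $A$ we have
$\Tr WA^{-1}W^T=\sum_{i<j}(a_i^{-1}+a_j^{-1})W_{ij}^2$. The product in
(\ref{I}) is therefore a Gaussian integral, and
\[
I(\epsilon)=\Big(\frac\epsilon{2\pi}\Big)^{d_-/2}
\int\frac{dA\,dW}{\det A^n}\,
e^{-\frac\epsilon2\Tr(A+A^{-1}+WA^{-1}W^T)} .
\]
The matrix $B=A+W$ runs over all real matrices with positive definite
symmetric part, and $dB=2^{d_-}dA\,dW$. Set
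\[
Y=(1-B)(1+B)^{-1}=2(1+B)^{-1}-1 .
\]
This map is its own inverse, and
\begin{equation}\label{cayley}
1-Y^TY=4(1+B^T)^{-1}A(1+B)^{-1}.
\end{equation}
It is thus a bijection from $\{A>0\}$ onto $\{Y^TY<1\}$. Its differential is
$E\mapsto-2(1+B)^{-1}E(1+B)^{-1}$, so its Jacobian is
$2^{n^2}|\det(1+B)|^{-2n}$. Taking the determinant of (\ref{cayley}), and the
trace of its inverse, gives
\[
\frac{dB}{\det A^n}=\frac{2^{n^2}dY}{\det(1-Y^TY)^n},\qquad
4\Tr(1-Y^TY)^{-1}=2n+\Tr(A+A^{-1}+WA^{-1}W^T).
\]
In the second identity the terms linear in $W$ vanish by antisymmetry.

Let $s_j$ be the eigenvalues of $Y^TY$, and put
$\lambda_j=(1+s_j)/(1-s_j)$. The exponent is then $-\epsilon\sum_j\lambda_j$,
and (\ref{svd}) gives
\[
I(\epsilon)=\Big(\frac\epsilon{2\pi}\Big)^{d_-/2}2^{d_+}\kappa_n
\int_{(0,1)^n}|\Delta(s)|
\prod_j\frac{e^{-\epsilon\lambda_j}\,ds_j}{\sqrt{s_j}\,(1-s_j)^n}.
\]
Since
\[
\frac{ds_j}{\sqrt{s_j}\,(1-s_j)}=\frac{d\lambda_j}{\sqrt{\lambda_j^2-1}},
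\qquad
\frac{s_i-s_j}{(1-s_i)(1-s_j)}=\frac{\lambda_i-\lambda_j}2,
\]
the last integral equals $2^{-d_-}e^{-n\epsilon}F_n(\epsilon)$. Inserting the
value of $\kappa_n$ gives (\ref{IF}).

\end{document}
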